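\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{pr}[subsection]{Proposition}
\newtheorem{lm}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{df}[subsection]{Definition}
\numberwithin{equation}{subsection}

\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\C{\mathbf C}
\def\P{\mathbf P}
\def\A{\mathbf A}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\title[The determinant of a hypersurface]
{The determinant of a hypersurface\\ by reduction to binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Saito proved that the determinant of the middle $\ell$-adic
cohomology of a smooth hypersurface of even dimension is the
quadratic character attached to its signed discriminant.
We give a short proof, without vanishing cycles, by reducing the
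formula to the classical one for the sign of a permutation of the
roots of a polynomial.
\end{abstract}

\maketitle

Fix an even integer $n\geqslant 0$, an integer $d\geqslant 2$ and a
prime number $\ell$. Consider a field $k$ in which $2\ell$ is
invertible, with absolute Galois group $\Gamma_k$. For
$a\in k^\times$, we write $[a]$ for the character
$\sigma\mapsto\sigma(\sqrt a)/\sqrt a$ of $\Gamma_k$.

Suppose that a form $f$ of degree $d$ over $k$ defines a smooth
hypersurface $X\subset\P^{n+1}_k$. Since $\Gamma_k$ preserves the
cup-product, the character
$$\delta(f)=\det H^n(X_{\bar k},\Q_\ell(\tfrac n2))$$
takes its values in $\{\pm1\}$. With $\disc_d(f)$ the divided
discriminant (see \ref{ssres}), we put
$$\Delta(f)=\varepsilon(n,d)\cdot\disc_d(f),\qquad
\varepsilon(n,d)=
\begin{cases}
(-1)^{\frac{d-1}2}&\text{for $d$ odd,}\\
(-1)^{\frac d2\cdot\frac{n+2}2}&\text{for $d$ even.}
\end{cases}$$
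The purpose of this note is a new proof of the following result
(Theorem \ref{thmmain}; the version for the universal family is
Corollary \ref{coruniv}).

\smallskip

\noindent{\bf Theorem} (Saito \cite{S}). {\it We have
$\delta(f)=[\Delta(f)]$.}

\smallskip

\noindent[The characteristic of $k$ may divide $d$ or $d-1$, and
$\ell$ may be $2$.]

\smallskip

For $n=0$ this is elementary Galois theory. We go up from there along
the forms
$$\varphi(T_0,T_1)+T_1T_2^{d-1}+\cdots+T_nT_{n+1}^{d-1}$$
over $\Q$. Adding two variables multiplies $[\Delta]$ by an explicit
character (\S\ref{sdisc}), and it multiplies $\delta$ by the same
character (\S\ref{sdet}). The reason for the second fact is that a
cyclic group of order $(d-1)^2$ splits the new part of the cohomology
into pairs of dual eigenspaces, so that the determinant on this part is
a power of the sign of a permutation. By Kummer theory, two such forms
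suffice to prove the theorem in general (\S\ref{suniv}).

The use of Kummer theory on the universal family is taken from Saito's
proof.\footnote{According to \cite{S}, the case $n=2$ is due to
T.~Ekedahl (unpublished, 1993), and the topological argument for the
sign is due to J-P.~Serre. Terakado \cite{Te} extended the theorem to
complete intersections. Takeuchi \cite[\S5]{Ta} applies it to local
epsilon factors of homogeneous functions.}
To identify the Kummer class, that proof needs the theory of the dual
variety and the Picard--Lefschetz formula, the independence of $\ell$
(obtained from the theorems of Deligne and Chebotarev), a ramification
argument at $2$, and the topology of real hypersurfaces. The computation
above replaces all of these. Besides the formal properties of resultants,
discriminants and \'etale cohomology, we use only three classical facts
on complex hypersurfaces, listed in \ref{sstop}.

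Chains of monomials like the one above are familiar examples of smooth
hypersurfaces and test cases for discriminants, cf.\ \cite[\S11.4]{KS}
and \cite[\S4]{BJ}. Induction on the dimension by means of diagonal
automorphisms is in the spirit of Shioda and Katsura \cite{SK}, and
the reading of a quadratic character as the sign of a permutation of
residues goes back to Zolotarev \cite{Z}.

\section{Discriminant of a chain}\label{sdisc}

Throughout, we put $q=d-1$ and
$$q^*=\begin{cases}
1&\text{if $q$ is even,}\\
(-1)^{\frac{q-1}2}q&\text{if $q$ is odd.}
\end{cases}$$
For $a,b\in\Q^\times$, the notation $a\sim b$ means that $a/b$ is a square.

\subsection{\it Resultants and the divided discriminant}\label{ssres}
The resultant of forms $g_0,\ldots,g_m$ of degrees $d_0,\ldots,d_m$ in
$T_0,\ldots,T_m$ is a polynomial in their coefficients. It vanishes
exactly when the forms have a common non-trivial zero over an algebraic
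closure, and $\res(T_0^{d_0},\ldots,T_m^{d_m})=1$. It obeys the
following rules (\cite[\S5]{J}, \cite[Chap.~3, \S3]{CLO}).

\smallskip

(R1) As a function of $g_i$, it is multiplicative, homogeneous of degree
$\prod_{j\ne i}d_j$, and unchanged when a multiple of another $g_j$ is
added to $g_i$.

(R2) Exchanging two variables, or two forms, multiplies it by
$(-1)^{d_0\cdots d_m}$.

(R3) $\res(g_0,\ldots,g_{m-1},T_m)$ is the resultant of the restrictions
of $g_0,\ldots,g_{m-1}$ to $T_m=0$.

\smallskip

Write $D_i=\partial/\partial T_i$. For the universal form
$F=\sum C_IT^I$ of degree $d$ in $T_0,\ldots,T_{n+1}$, the divided
discriminant is
$$\disc_d(F)=d^{-a(n,d)}\res(D_0F,\ldots,D_{n+1}F),\qquad
a(n,d)=\frac{q^{n+2}-1}{q+1}.$$
It is a primitive element of the polynomial ring $\Z[C_I]$, and its
value at a form over a commutative ring is a unit if and only if the
form defines a smooth hypersurface over that ring
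\cite[n$^{\rm o}$ 5]{De}.

\begin{df}\label{dfchain}
Let $\varphi=\prod_{i=1}^d(T_0-\alpha_iT_1)$ be a binary form with
rational coefficients and distinct roots $\alpha_i\in\bar\Q$. The chain
of $\varphi$ is the sequence of forms $f_m\in\Q[T_0,\ldots,T_m]$ given by
$$f_0=T_0^d,\qquad f_1=\varphi,\qquad
f_m=f_{m-1}+T_{m-1}T_m^q\quad(m\geqslant2).$$
We denote by $X_m\subset\P^m_\Q$ the hypersurface $f_m=0$.
\end{df}

Note that $f_{m-1}$ is the restriction of $f_m$ to $T_m=0$ for every
$m\geqslant1$. We put $R_m=\res(D_0f_m,\ldots,D_mf_m)$; thus $R_0=d$.

\begin{lm}\label{lmbin}
We have $\Delta(\varphi)=\prod_{i<j}(\alpha_i-\alpha_j)^2$ and
$\delta(\varphi)=[\Delta(\varphi)]$.
\end{lm}

\begin{proof}
By (R3), $\res(D_0\varphi,T_1)=d$. Euler's identity
$T_1D_1\varphi=d\varphi-T_0D_0\varphi$, the rule (R1) and the expression
of a binary resultant as a product over roots give
$$dR_1=\res(D_0\varphi,d\varphi)
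=d^{\,q}\prod_iD_0\varphi(\alpha_i,1)
=d^{\,q}\prod_{i\ne j}(\alpha_i-\alpha_j);$$
no sign occurs since $qd$ is even. As $a(0,d)=q-1$ and
$\varepsilon(0,d)=(-1)^{d(d-1)/2}$, this is the first formula.
The representation $H^0(X_{1,\bar\Q},\Q_\ell)$ is the permutation
representation on the $\alpha_i$. Its determinant is the sign of the
permutation, which is also the character by which $\Gamma_\Q$ acts on
$\prod_{i<j}(\alpha_i-\alpha_j)$.
\end{proof}

\begin{pr}\label{prdisc}
The hypersurfaces $X_m$ are smooth. For even $n\geqslant2$, we have
$\Delta(f_{n+1})\sim q^*\Delta(f_{n-1})$.
\end{pr}

\begin{proof}
We know that $R_0R_1\ne0$. We show by induction on $m\geqslant2$ that
\begin{equation}\label{eqrec}
R_m=(-q)^{q^m}R_{m-1}^{\,q-1}R_{m-2}^{\,q}.
\end{equation}
In particular $R_m\ne0$, which gives the smoothness.

Let $g$ stand for the sequence $D_0f_m,\ldots,D_{m-1}f_m$. Since
$D_mf_m=qT_{m-1}T_m^{q-1}$, the rules (R1) and (R3) yield
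$$R_m=q^{q^m}R_{m-1}^{\,q-1}\res(g,T_{m-1}).$$
Exchanging the variables $T_{m-1}$ and $T_m$ and applying (R3), we get
$$\res(g,T_{m-1})=(-1)^{q^m}
\res(D_0f_{m-2},\ldots,D_{m-2}f_{m-2},\,T_{m-1}^q+h)$$
for a form $h$ in $T_0,\ldots,T_{m-2}$. Replace $h$ by $th$ with
$t\in\bar\Q$. Since $R_{m-2}\ne0$, the forms on the right have no common
non-trivial zero, whatever $t$ is. Their resultant is thus a polynomial
in $t$ without roots. So it equals its value at $t=0$, which is
$R_{m-2}^{\,q}$. This proves (\ref{eqrec}).

If $q$ is even, (\ref{eqrec}) gives $R_{n+1}\sim R_n\sim R_{n-1}$, and
$\varepsilon(n,d)=\varepsilon(n-2,d)$. If $q$ is odd, it gives
$R_{n+1}\sim-qR_{n-1}$, and
$\varepsilon(n,d)=(-1)^{(q+1)/2}\varepsilon(n-2,d)$. In both cases
$a(n,d)-a(n-2,d)=q^n(q-1)$ is even, and the proposition follows.
\end{proof}

\section{Determinant of a chain}\label{sdet}

\subsection{}\label{sstop}
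Let $X\subset\P^m_\C$ be a smooth hypersurface of degree $d$, and let
$e$ denote the Euler characteristic. We use the following classical
facts; by the comparison theorem they apply to $\ell$-adic cohomology
over $\bar\Q$.

\smallskip

(T1) For $i\ne m-1$, the space $H^i(X)$ is zero or is spanned by a power
of the hyperplane class (weak Lefschetz theorem and duality).

(T2) An automorphism $\zeta$ of $X$ of finite order satisfies
$\sum_i(-1)^i\,{\rm Tr}(\zeta:H^i(X))=e(X^\zeta)$ (Lefschetz fixed point
formula).

(T3) $e(X)=m+1+((1-d)^{m+1}-1)/d$. This is the top Chern number, that
is, the coefficient of $t^m$ in $d\,t\,(1+t)^{m+1}/(1+d\,t)$.

\begin{pr}\label{prdet}
For every chain and every even $n\geqslant2$, we have
$\delta(f_{n+1})=[q^*]\cdot\delta(f_{n-1})$.
\end{pr}

\begin{proof}
Write $x=(T_0,\ldots,T_{n-1})$, $y=T_n$ and $z=T_{n+1}$. The equation
of $X=X_{n+1}$ is
$$f_{n-1}(x)+T_{n-1}y^q+yz^q=0,$$
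and the group $\mu_{q^2}$ acts on $X$ by
$$\zeta\cdot(x:y:z)=(x:\zeta^{-q}y:\zeta z).$$
Its subgroup $\mu_q$ moves only the coordinate $z$. In this proof,
cohomology is taken over $\bar\Q$ with coefficients in $\bar\Q_\ell$.
Let $S$ be the set of characters of $\mu_{q^2}$ that are non-trivial on
$\mu_q$. The decomposition of $V=H^n(X)(\frac n2)$ into eigenspaces
$V_\chi$ gives
$$V=V^{\mu_q}\oplus W,\qquad W=\bigoplus_{\chi\in S}V_\chi.$$
Since the action of the group scheme $\mu_{q^2}$ is defined over $\Q$,
an element $\sigma\in\Gamma_\Q$ maps $V_\chi$ onto
$V_{\chi\circ\sigma^{-1}}$. Hence both summands are stable under
$\Gamma_\Q$. We show that their determinants are $\delta(f_{n-1})$ and
$[q^*]$.

\smallskip

1. {\it The invariant part.}
The open subset $\Omega$ of $X$ where $y\ne0$ is the affine variety
$z^q=-f_{n-1}(x)-T_{n-1}$. Its quotient by $\mu_q$ is $\A^n$, so that
$H^i_c(\Omega)^{\mu_q}=H^i_c(\A^n)=0$ for $i=n,n+1$. The complement $Z$
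of $\Omega$ is the cone over $X_{n-1}$ with vertex $v=(0:0:1)$. Thus
$Z\smallsetminus\{v\}$ is a line bundle over $X_{n-1}$, on which $\mu_q$
acts by scalars, hence trivially on the cohomology. As $n\geqslant2$,
the exact sequences of cohomology with compact support give
isomorphisms of $\Gamma_\Q$-modules
$$H^n(X)^{\mu_q}\simeq H^n(Z)^{\mu_q}\simeq
H^n_c(Z\smallsetminus\{v\})\simeq H^{n-2}(X_{n-1})(-1).$$
Therefore $\det V^{\mu_q}=\delta(f_{n-1})$.

\smallskip

2. {\it For $\chi\in S$, we have $\dim V_\chi=q^{n-1}$.}
By (T1) and (T2),
$$q^2\dim V_\chi=\sum_{\zeta\in\mu_{q^2}}\chi(\zeta)^{-1}e(X^\zeta).$$
For $\zeta\notin\mu_q$, the scalars $1,\zeta^{-q},\zeta$ are distinct
because $q+1$ is prime to $q^2$, so $X^\zeta$ is the same for all such
$\zeta$. For $\zeta\in\mu_q\smallsetminus\{1\}$, we have
$X^\zeta=X_n\sqcup\{v\}$. The sums of $\chi^{-1}$ over these two sets
are $0$ and $-1$ respectively. Hence, by (T3),
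$$q^2\dim V_\chi=e(X_{n+1})-e(X_n)-1=q^{n+1}.$$

\smallskip

3. {\it The determinant of $W$.}
No $\chi\in S$ is its own inverse. Indeed, if $\chi^2=1$, then $\chi=1$
for $q$ odd, while for $q$ even $\chi$ is trivial on the group $\mu_q$
of $q$-th powers. The cup-product pairs $V_\chi$ perfectly with
$V_{\chi^{-1}}$. We may therefore choose bases of the $V_\chi$,
$\chi\in S$, so that those of $V_\chi$ and $V_{\chi^{-1}}$ are dual.

Let $\sigma\in\Gamma_\Q$, and let $M_\chi$ be the matrix of
$\sigma\colon V_\chi\to V_{\chi\circ\sigma^{-1}}$. Since $\sigma$ is an
isometry, $M_{\chi^{-1}}={}^tM_\chi^{-1}$. Consequently
$$\det(\sigma:W)=\sgn(\sigma:S)^{q^{n-1}}\prod_{\chi\in S}\det M_\chi
=\sgn(\sigma:S)^{q^{n-1}}.$$
If $q$ is even, this is $1$, as required.

Assume that $q$ is odd. An isomorphism of the cyclic group $\mu_{q^2}$
with its character group carries $\mu_{q^2}\smallsetminus\mu_q$ to $S$,
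and the action of $\sigma$ to that of $\sigma^{-1}$. So
$\sgn(\sigma:S)=\sgn(\sigma:\mu_{q^2})\sgn(\sigma:\mu_q)$.
For odd $N$, the discriminant $\prod_{i<j}(\zeta_i-\zeta_j)^2$ of
$T^N-1$ is $(-1)^{(N-1)/2}N^N$, so the sign character of $\mu_N$ is
$[(-1)^{(N-1)/2}N]$. It is trivial for $N=q^2$ and is $[q^*]$ for $N=q$.
\end{proof}

\section{Determinant of the universal family}\label{suniv}

\begin{thm}\label{thmmain}
Let $n\geqslant0$ be even and $d\geqslant2$, and let $k$ be a field in
which $2\ell$ is invertible. Every form $f$ of degree $d$ defining a
smooth hypersurface in $\P^{n+1}_k$ satisfies $\delta(f)=[\Delta(f)]$.
\end{thm}

\begin{proof}
By Lemma \ref{lmbin} and Propositions \ref{prdisc} and \ref{prdet}, the
chain of any $\varphi$ satisfies
$$\delta(f_{n+1})=[(q^*)^{n/2}\Delta(\varphi)]=[\Delta(f_{n+1})].$$
Apply this to
$\varphi=(T_0^2\mp T_1^2)\prod_{i=2}^{d-1}(T_0-iT_1)$. For the upper sign
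$\Delta(\varphi)$ is a square. For the lower sign it is not, as complex
conjugation acts on the roots by a transposition. We obtain two forms
$f',f''$ over $\Q$ for which the theorem holds and such that
\begin{equation}\label{eqtwo}
\Delta(f')\not\sim\Delta(f'').
\end{equation}

Let $L$ be the vector space of complex forms of degree $d$ whose partial
derivatives vanish at $(1,0,\ldots,0)$. The complex zero locus of
$\Delta(F)$ is the image of ${\rm GL}_{n+2}(\C)\times L$ under change of
variables, hence is irreducible. Since $\Delta(F)$ is primitive, it
follows that $\Delta(F)=\pm P^s$ for a prime element $P$ of $\Z[C_I]$
and some $s\geqslant1$.

The ring $B=\Z[C_I][1/(2\ell P)]$ is factorial, with group of units
$\Z[\frac1{2\ell}]^\times\times P^{\Z}$. The hypersurface $F=0$ is proper
and smooth over $B$. Its middle cohomology with coefficients in
$\Q_\ell(\frac n2)$ is thus a smooth sheaf with a non-degenerate
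symmetric pairing, whose determinant is an element of
$H^1({\rm Spec}\,B,\{\pm1\})=B^\times/(B^\times)^2$. We represent this
element by $cP^j\Delta(F)$, with $c\in\Z[\frac1{2\ell}]^\times$ and
$j\in\{0,1\}$. Any $f$ as in the statement defines a homomorphism
$B\to k$, and proper base change gives
$$\delta(f)=[cP(f)^j]\cdot[\Delta(f)].$$

In particular, $cP(f')^j$ and $cP(f'')^j$ are squares in $\Q$. If $j$
were $1$, we would have $P(f')\sim P(f'')$, contrary to (\ref{eqtwo}).
So $j=0$, and $c$ is a square in $\Q^\times$, hence in
$\Z[\frac1{2\ell}]^\times$.
\end{proof}

\subsection{}
Let $U\subset{\rm Proj}\,\Z[C_I]$ be the open subscheme $\Delta(F)\ne0$,
which parametrizes the smooth hypersurfaces. For each prime $\ell$, the
determinant of the middle cohomology of the universal family, with
coefficients in $\Q_\ell(\frac n2)$, is a class
$\delta_\ell\in H^1(U[\frac1\ell],\Z/2\Z)$. Since $\Delta(F)$ has even
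degree $(n+2)q^{n+1}$, its square roots define a class
$[\Delta(F)]\in H^1(U[\frac12],\Z/2\Z)$. We now recover
\cite[Theorem 3.5]{S}, together with the independence of $\ell$ that
enters its statement.

\begin{cor}\label{coruniv}
There is a unique class in $H^1(U,\Z/2\Z)$ that restricts to
$\delta_\ell$ on $U[\frac1\ell]$ for every prime $\ell$. Its restriction
to $U[\frac12]$ is $[\Delta(F)]$.
\end{cor}

\begin{proof}
By Theorem \ref{thmmain} over the function field of $U$, the double
coverings given by $[\Delta(F)]$ and by the $\delta_\ell$ have the same
generic fiber. Let $U'$ be the normalization of $U$ in this fiber. A
finite \'etale covering of a normal integral scheme is the normalization
of that scheme in its generic fiber. Hence all these coverings are
restrictions of $U'$. In particular, $U'$ is \'etale over
$U[\frac12]\cup U[\frac13]=U$, and it is the only covering with the
required restrictions.
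\end{proof}

\end{document}
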